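\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,url,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Planar point sets with minimum number of convex subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a finite set of points in the plane, no three on a line. A subset of $P$ is called convex if it is the vertex set of its convex hull. Write $f(n)$ for the minimum number of convex subsets among all such sets of $n$ points. We prove that $\log_2 f(n)/(\log_2 n)^2$ converges, which answers a question that Erd\H{o}s asked in 1978. The main step shows that a large set with nearly the fewest cups and caps contains much smaller sets with the same property. We also show that the limit lies between $1/4$ and $0.483$.
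\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite set of points in the plane, no three of which are collinear. A nonempty subset $S$ of $P$ is \emph{convex} if each of its points is a vertex of the convex hull of $S$. Assigning to $S$ the set of all points of $P$ in its hull gives a bijection between the convex subsets and the nonempty subsets of $P$ that are closed under taking convex hulls. Let $F(P)$ denote their number. The maximum of $F(P)$ over sets of $n$ points is $2^n-1$, attained by the vertices of a convex polygon. We are interested in the minimum
$$f(n)=\min_{|P|=n}F(P).$$
All logarithms written $\log$ are to base $2$.

The problem of estimating $f(n)$ is due to Erd\H{o}s and Hammer. Erd\H{o}s \cite{erdos78} proved that $n^{c_1\log n}<f(n)<n^{c_2\log n}$ for positive constants $c_1,c_2$, and asked whether $\log f(n)/(\log n)^2$ has a limit. This is Problem 838 in the list \cite{bloom}. It is a counting version of the Erd\H{o}s--Szekeres problem \cite{es35,es60}, for which we refer to the survey \cite{morris}. Suk \cite{suk} showed that $2^{k+o(k)}$ points always contain a convex subset of size $k$ (see also \cite{holmsen}). Together with the averaging argument of Erd\H{o}s, this shows that the lower limit is at least $1/4$. The examples of Erd\H{o}s and Szekeres show that the upper limit is at most $1$, and substituting these examples into each other repeatedly gives $1/2$. We regard these consequences as known. We are not aware of better constants, or of an earlier proof of convergence.

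In this paper we prove that there is a constant $c$ such that
$$f(n)=2^{(c+o(1))(\log n)^2}$$
(Theorem~\ref{thm:main}), and that $1/4\le c<0.483$ (Theorem~\ref{thm:bounds}). In particular, $c$ is not $1/2$. We do not determine its exact value.

Our approach has parallels with the work of Andriantiana and Wagner \cite{aw} on another closure operation, namely taking infima in a rooted tree. They count closed sets by a recursion with positive terms and deduce that minimality passes from a tree to its branches. They then sort the branches by size, level by level, and obtain the growth constant by taking logarithms. A point set comes with no branches, so we have to construct them. The logarithm of a recursion for cups and caps assigns a weight to each pair of points. We then grow a random rooted tree whose leaves are points of $P$, in such a way that pairs separated near the root have large weight. Near-minimality passes from $P$ to a set of leaves of this tree, and convergence follows. The tools for growing the tree are different from those of \cite{aw}. The main one is the entropy splitting theorem of Csisz\'ar, K\"orner, Lov\'asz, Marton and Simonyi \cite{cklms}.

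Section~\ref{sec:pre} contains the recursion and some auxiliary results, and Section~\ref{sec:structure} constructs the tree. Convergence is proved in Section~\ref{sec:main}. The last section is devoted to the bounds on $c$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

A \emph{point set} is a finite subset of the plane with no three points on a line and no two on a vertical line. The second condition can always be achieved by a rotation. We write $u<v$ if $u$ lies to the left of $v$. Such a pair is an \emph{edge}, and $\slp(uv)$ is its slope. Points $v_0<v_1<\dots<v_j$, where $j\ge0$, form a \emph{cup} if the slopes of the edges $v_{i-1}v_i$ increase, and a \emph{cap} if they decrease. Let $U(P)$ and $C(P)$ be the numbers of cups and caps in $P$, and set
$$g(n)=\min_{|P|=n}U(P)C(P).$$
The function $g$ is nondecreasing. A convex subset is the union of its lower and upper hulls, so
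\begin{equation}\label{eq:fg}
f(n)\le g(n).
\end{equation}
By the theorem of Erd\H{o}s and Szekeres \cite{es35,es60}, if all cups of $P$ have at most $i$ edges and all caps have at most $j$ edges, then
\begin{equation}\label{eq:es}
|P|\le\binom{i+j}{i}\le 2^{i+j},
\end{equation}
and the first inequality is sharp. Sharpness implies $\log g(n)=O((\log n)^2)$.

\subsection{A recursion}

For $v\in P$ and real $t$, let $U_v(t)$ count the cups that end at $v$ and have all slopes at most $t$. Let $C_v(t)$ count the caps that start at $v$ and have all slopes at most $t$. Removing the last point of a cup or the first point of a cap gives
\begin{equation}\label{eq:rec}
U_v(t)=1+\sum_{\substack{u<v\\ \slp(uv)\le t}}U_u(\slp(uv)),\qquad
C_u(t)=1+\sum_{\substack{v>u\\ \slp(uv)\le t}}C_v(\slp(uv)).
\end{equation}
Put $x_v(t)=\log U_v(t)$ and $y_v(t)=\log C_v(t)$. Both functions are nondecreasing. To an edge $uv$ with $u<v$ and slope $t$ we attach the \emph{$x$-interval} $[x_u(t),x_v(t)]$ and the \emph{$y$-interval} $[y_v(t),y_u(t)]$. Both have positive length by \eqref{eq:rec}. The smaller of the two lengths is the \emph{gap} $d(u,v)=d(v,u)$. We also set $d(v,v)=0$.

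\begin{lem}\label{lem:gaps}
Let $P$ have $n\ge2$ points, and suppose that $\log (U(P)C(P))\le L$.
\begin{itemize}
\item[(i)] The $x$-intervals of the edges of a cup have disjoint interiors and lie in $[0,\log U(P)]$. The $y$-intervals of the edges of a cap have disjoint interiors and lie in $[0,\log C(P)]$.
\item[(ii)] For every $s\ge0$, there is a set of at least $n/(8L2^s+2)$ points of $P$ among which all gaps exceed $s$, and each of which satisfies $\sum_{u\ne v}2^{-d(u,v)}\le 4L$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the monotonicity of $x_v$ and $y_v$. For (ii), fix $v$ and let $1=z_0<z_1<\cdots$ be the values of $U_v$. By \eqref{eq:rec},
$$\sum_{u<v}\frac{U_u(\slp(uv))}{U_v(\slp(uv))}=\sum_{j\ge1}\frac{z_j-z_{j-1}}{z_j}\le \ln U(P).$$
The same argument applies to caps. Hence the sum of $2^{-d(u,v)}$ over all edges is at most $nL$, and at least $n/2$ points $v$ satisfy $\sum_{u\neq v}2^{-d(u,v)}\le4L$. On these points, the edges with gap at most $s$ form a graph of maximum degree at most $4L2^s$. A largest colour class in a greedy colouring has the required size.
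\end{proof}

\subsection{From weights to point sets}

The next lemma is a converse of the previous one. It applies to arbitrary weights, not only to gaps.

\begin{lem}\label{lem:energy}
Let $P$ be a point set, and let $e:P\times P\to[0,\infty)$ be symmetric with $e(v,v)=0$. Suppose that the sum of $e$ over the edges of any cup is at most $X$, and over the edges of any cap at most $Y$. Suppose also that $k\ge2$ and that a probability measure $\nu$ on $P$ satisfies
$$\sum_{u,v}\nu(u)\nu(v)2^{-e(u,v)}\le2^{-k}.$$
Then $P$ has a subset $S$ with $|S|\ge 2^{k-4}$ and $U(S)C(S)\le 2^{X+Y+2k}$.
\end{lem}

\begin{proof}
Draw $m=\lfloor2^{k-2}\rfloor$ independent points $v_1,\dots,v_m$ according to $\nu$. Keep $v_i$ if $\sum_{j\ne i}2^{-e(v_i,v_j)}\le1/2$. This sum has mean at most $1/4$, so for some outcome we keep at least $m/2\ge2^{k-4}$ points. They are distinct, and we let $S$ be the set they form. The sum of $\prod_i2^{-e(u_{i-1},u_i)}$ over all cups $u_0<\dots<u_j$ in $S$ is at most $|S|\sum_{j\ge0}2^{-j}=2|S|$. Each term is at least $2^{-X}$, so $U(S)\le2^{X+1}|S|\le 2^{X+k}$. Likewise $C(S)\le2^{Y+k}$.
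\end{proof}

\subsection{Two probabilistic tools}

The first tool is the entropy splitting theorem for perfect graphs \cite{cklms}, applied to comparability graphs. Its use for posets goes back to Kahn and Kim \cite{kk}.

\begin{lem}[\cite{cklms}]\label{lem:cklms}
Let $\pi$ be a positive probability distribution on a finite poset. There are a random chain $K$ and a random antichain $Z$ such that $\Prob(z\in K)\Prob(z\in Z)=\pi(z)$ for every element $z$.
\end{lem}

Put $a(z)=\Prob(z\in Z)$. A chain and an antichain share at most one element, so $\sum_{z\in K}a(z)\le1$. The mean of this sum is $\sum_z\pi(z)=1$, so the sum is always equal to $1$.

The second tool is an elementary inequality. Let $\mu$ be the conditional distribution of a random variable $V$ given another random variable, both with finitely many values. Let $q$ be any probability distribution that depends only on the second variable. Summing $\mu(v)$ over the values $v$ with $\mu(v)<\eta q(v)$ shows that
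\begin{equation}\label{eq:lr}
\Prob\big(\mu(V)<\eta\, q(V)\big)\le\eta\qquad(\eta>0).
\end{equation}

\section{The structure of sets with few cups and caps}\label{sec:structure}

Suppose that $|P|=2^N$ and $\log(U(P)C(P))=L$. We will divide the edges into classes, called windows, and keep only a fraction $\theta$ of the windows. If we also multiply all gaps by $\theta$, then $L$ is replaced by about $\theta^2L$. The task is to find about $2^{\theta N}$ points that use only the retained windows and have sufficiently large gaps.

\subsection{Windows}

A \emph{sweep} is a finite set with linear orders $<_0,<_1,\dots,<_J$ along which every pair of elements changes its relative order exactly once. This is a coarse form of the allowable sequences of Goodman and Pollack \cite{gp}. A pair \emph{crosses in window $w$} if $<_{w-1}$ and $<_w$ order it differently. Two sets cross in window $w$ if every element of one crosses every element of the other in that window. The \emph{height} of the sweep is the largest size of a set whose pairs all cross in the same window.

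\begin{lem}\label{lem:windows}
For $\gamma>0$ and $0<\eps<1/10$ there are constants $R,H\ge2$ such that the following holds for large $N$. Let $P$ be a point set with $|P|=2^N$ and $\log(U(P)C(P))\le\gamma N^2$. Then there is a subset $P'$ with at least $2^{(1-3\eps)N}$ points such that:
\begin{itemize}
\item[(i)] $\sum_{u\in P'}2^{-d(u,v)}\le4\gamma N^2+1$ for all $v\in P'$;
\item[(ii)] $P'$ carries a sweep of height at most $H$ with $J=\lfloor\gamma N/R\rfloor+1$ windows;
\item[(iii)] there are numbers $X_w,Y_w\ge0$ with $X_w+Y_w=(R+2\eps)N$ such that the gaps of the edges in window $w$ add up to at most $X_w$ along any cup of $P'$, and to at most $Y_w$ along any cap of $P'$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:gaps}(ii) with $s=\eps N$. We obtain at least $2^{(1-2\eps)N}$ points that satisfy (i) and have all gaps greater than $\eps N$.

For each of these points $v$, join the successive values of $(x_v(t),y_v(t))$ by segments, starting at the origin, and continue with a ray in direction $(1,1)$. Encoding points by monotone paths in this way is in the spirit of \cite{ms}. The path meets the line $x+y=wRN$ in one point, whose abscissa we call $\xi_w(v)$. Let $\bar\xi_w(v)$ be $\xi_w(v)$ rounded down to a multiple of $\eps N$. Since $0\le\xi_w(v)-\xi_{w-1}(v)\le RN$, there are at most $(R/\eps+2)^J$ possible sequences $(\bar\xi_w(v))_{0\le w\le J}$. If $R$ is large enough, this is at most $2^{\eps N}$. Let $P'$ be a largest class of points with a common sequence $(\bar\xi_w)$.

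Consider an edge $uv$ of $P'$ with $u<v$ and slope $t$. If $x_u(t)+y_u(t)<wRN\le x_v(t)+y_v(t)$, then $y_u(t)-y_v(t)\le\xi_w(v)-\xi_w(u)<\eps N$. If the same holds with $u$ and $v$ interchanged, then $x_v(t)-x_u(t)\le\xi_w(v)-\xi_w(u)<\eps N$. Both contradict $d(u,v)>\eps N$. So there is an index $w(uv)\in\{1,\dots,J\}$ such that both sums lie in $[(w(uv)-1)RN,\,w(uv)RN)$.

Among the edges at a given point, this index is a nondecreasing function of the slope. For $u<v<z$, the slope of $uz$ lies between those of $uv$ and $vz$, so $w(uz)$ lies between $w(uv)$ and $w(vz)$. Therefore, reversing all pairs of index at most $w$ in the left-to-right order produces a linear order $<_w$. This defines the sweep.

For an edge in window $w$, the $x$-interval lies in $[\bar\xi_{w-1},\bar\xi_w+\eps N]$, and the $y$-interval lies in $[(w-1)RN-\bar\xi_{w-1}-\eps N,\,wRN-\bar\xi_w]$. Let $X_w$ and $Y_w$ be the lengths of these two intervals. Then (iii) follows from Lemma~\ref{lem:gaps}(i). Finally, if all edges of a subset lie in window $w$, then its cups have at most $X_w/(\eps N)$ edges and its caps at most $Y_w/(\eps N)$. By \eqref{eq:es}, the height is at most $2^{R/\eps+2}$.
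\end{proof}

\begin{lem}\label{lem:vc}
Any $m$ initial segments of the orders of a sweep divide its elements into at most $(m+1)^2$ classes according to membership.
\end{lem}

\begin{proof}
Take three of the segments, listed by the indices of their orders. If one element belongs to the first and third only, and another to the second only, then this pair changes its order twice. So no three segments are shattered, and Sauer's lemma \cite{sauer} gives at most $1+m+\binom m2$ classes.
\end{proof}

\subsection{Boxes}

For the rest of this section, $H\ge2$ and an integer $k\ge1$ are fixed. We let $P$ be a sweep with $2^N$ elements, where $N$ is large and not necessarily an integer. We assume that its height is at most $H$ and that $N/H\le J\le HN$. Asymptotic notation refers to $N\to\infty$, with constants depending on $H$ and $k$. Set $\ell=N^{3/4}$.

Let $\Omega$ be a finite set with a positive probability distribution $\pi$, and suppose that each $\omega\in\Omega$ comes with a nonempty subset of $P$, its \emph{support}. A \emph{$w$-splitting} of $\Omega$ with \emph{weights} $a:\Omega\to(0,1]$ is a random subset $K$ of $\Omega$ such that the supports of distinct members of $K$ cross in window $w$, and
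$$\sum_{\omega\in K}a(\omega)=1,\qquad \Prob(\omega\in K)\,a(\omega)=\pi(\omega)\quad\text{for all }\omega\in\Omega.$$
Thus drawing $K$ and then a member of $K$ according to the weights reproduces $\pi$. Note that $|K|\le H$, and hence
\begin{equation}\label{eq:moment}
\sum_\omega\pi(\omega)/a(\omega)=\E|K|\le H.
\end{equation}
Moreover, a member $\omega$ of $K$ has $a(\omega)<1$ if and only if $|K|\ge2$.

\begin{lem}\label{lem:boxes}
Let $w$ be a window, and let $V$ have distribution $\mu$ on $P$. There are a partition of $\supp\mu$ into \emph{boxes}, functions $a,a':\supp\mu\to(0,1]$ with $a$ constant on boxes, and a probability distribution $p$ on subsets of $\supp\mu$ with $\sum_{Z\ni v}p(Z)=a'(v)$, such that:
\begin{itemize}
\item[(i)] the box of an element is determined by its membership in at most $6\cdot2^{2\ell}$ initial segments of $<_{w-1}$ and $<_w$, and every box with more than one element has measure at most $2^{-\ell}$;
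\item[(ii)] the set of boxes, with the distribution induced by $\mu$ and each box as its own support, has a $w$-splitting with weights $a$;
\item[(iii)] $\E|\log a(V)-\log a'(V)|\le N^{-1/3}$;
\item[(iv)] if a set $Z\ni V$ is drawn with probability $p(Z)/a'(V)$, then with probability $1-O(N^{-2})$ all elements of $Z$ that cross $V$ in window $w$ lie in the box of $V$.
\end{itemize}
\end{lem}

\begin{proof}
Put $m=\lfloor\ell/(4\log N)\rfloor$ and $\delta_i=2^{-\ell}N^{-4i}$ for $0\le i\le m$. For each of the orders $<_{w-1}$ and $<_w$, we choose nested partitions of $\supp\mu$ into intervals. At level $i$ there are at most $3/\delta_i$ intervals, each of which is a singleton or has measure at most $\delta_i$. Such partitions are obtained greedily: an interval of measure $s$ breaks into at most $2s/\delta_i+1$ pieces.

The boxes of level $i$ are the nonempty intersections of a level-$i$ interval of one order with a level-$i$ interval of the other. One box precedes another if its interval comes strictly earlier in $<_{w-1}$ and strictly later in $<_w$. This is a partial order in which comparable boxes cross in window $w$. Lemma~\ref{lem:cklms} gives a chain $K_i$, an antichain $Z_i$ and weights $a_i$, which we view as a function on $\supp\mu$. The chain $K_i$ is a $w$-splitting, so $0\le\E\ln(1/a_i(V))\le\ln H$ by \eqref{eq:moment} and Jensen's inequality. Hence there is an $i<m$ with
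$$\eta:=\E\ln\big(a_i(V)/a_{i+1}(V)\big)\le(\ln H)/m.$$
We take the boxes of level $i$, put $a=a_i$ and $a'=a_{i+1}$, and let $p$ be the distribution of the union $Z$ of the boxes in $Z_{i+1}$. Then (i) and (ii) hold.

The level-$i$ boxes that meet $Z$ form an antichain. Writing $z=a'(V)/a(V)$, we get
$$\E z\le\sum_{B}\frac{\mu(B)}{a(B)}\,\Prob(Z\cap B\neq\emptyset)=\sum_B\Prob(B\in K_i)\,\Prob(Z\cap B\ne\emptyset)\le1,$$
where $B$ runs over the level-$i$ boxes. In particular $\eta\ge0$. Since $\E\sqrt z\ge e^{-\eta/2}$, we have $\E(\sqrt z-1)^2\le\eta$. Using $\max\{\ln z,0\}\le2|\sqrt z-1|$, we find $\E|\ln z|\le\eta+4\sqrt\eta=O(N^{-3/8}\sqrt{\log N})$. This proves (iii).

For (iv), fix $Z$ and let $Z^*$ consist of the elements of $Z$ that cross, in window $w$, an element of $Z$ in another level-$i$ box. The two elements of such a pair do not lie in comparable boxes of level $i+1$. So they share a level-$(i+1)$ interval $I$ of one order, say $<_{w-1}$. They must then be separated by one of the fewer than $3/\delta_i$ cuts between level-$i$ intervals of $<_w$.

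For a given cut, at most one interval $I$ contains elements of $Z$ on both sides of it. Indeed, suppose that $I$ and a later interval $I'$ both do. Then an element of $I\cap Z$ after the cut and an element of $I'\cap Z$ before it lie in comparable boxes of level $i+1$, which is impossible. As $I$ is not a singleton, $\mu(I)\le\delta_{i+1}$. Taking both orders into account, we get $\mu(Z^*)\le6\delta_{i+1}/\delta_i=6N^{-4}$. By \eqref{eq:moment}, it follows that
$$\Prob(V\in Z^*)\le\Prob\big(a'(V)<N^{-2}\big)+N^2\sum_Zp(Z)\mu(Z^*)\le(H+6)N^{-2}.\qedhere$$
\end{proof}

\subsection{Exploring a sweep}

Let $V$ be a uniformly random element of $P$. We reveal information about $V$ in $T=J\lceil2N/\ell\rceil=O(N^{5/4})$ steps. The steps form \emph{rounds} of length $J$, and the $w$-th step of each round \emph{treats} window $w$. The \emph{history} is the list of announcements made so far. We write $\mu_t$ for the conditional distribution of $V$ given the history after step $t$. The support of a history is the support of this distribution.

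The steps are also grouped into consecutive \emph{phases}, whose lengths are random. Put $D=\lceil J/k^3\rceil$. Step $t$, treating window $w$, begins by applying Lemma~\ref{lem:boxes} to $\mu_{t-1}$ and $w$, with a choice fixed in advance for every history. This gives boxes, functions $a_t,a_t'$ and a distribution $p_t$. The step is \emph{active} if $a_t(V)<1$. It proceeds as follows.
\begin{itemize}
\item[(a)] Draw a set $Z_t\ni V$ with probability $p_t(Z_t)/a_t'(V)$, and announce it.
\item[(b)] Announce whether $V$ crosses, in window $w$, an element of $Z_t$ outside its box. If it does, we speak of an \emph{accident}, and $V$ itself is announced.
\item[(c)] Announce whether the current phase ends. It does so if it now contains $D$ active steps or if $t=T$. In that case, announce the box of $V$ for every step of the phase. If $t=T$, announce $V$ as well.
\end{itemize}
Rule (b) guarantees the following property:
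\begin{equation}\label{eq:local}
\text{two elements of $\supp\mu_t$ that cross in window $w$ lie in the same box of step $t$.}
\end{equation}

\begin{lem}\label{lem:split}
Let $w$ be a window.
\begin{itemize}
\item[(i)] Let $h$ be a history at the start of a phase, and let $\Omega$ be the set of possible histories at the end of this phase, with the conditional distribution given $h$. For $\omega\in\Omega$, let $A_w(\omega)$ be the product of $a_t(V)$ over the steps of the phase that treat $w$. Then $\Omega$ has a $w$-splitting with weights $A_w$.
\item[(ii)] In the whole exploration, fewer than $H$ active steps treat $w$. The product of $1/a_t(V)$ over all steps that treat $w$ has mean at most $H$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $A_w(\omega)$ is well defined, since $\omega$ determines the boxes of $V$. For a history $h'$ between $h$ and the end of the phase, let $\Omega(h')$ be the set of elements of $\Omega$ that extend $h'$. We show by backward induction that $\Omega(h')$ has a $w$-splitting $K$ whose weights are the products of $a_t(V)$ over the remaining steps that treat $w$. We also show that if $\omega\in K$, then $|K|$ exceeds the number of those steps that are active for $\omega$. If $h'\in\Omega$, take $K=\{h'\}$.

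Otherwise, let $t$ be the next step. Draw the history $h''$ after step $t$, and then draw the splitting of $\Omega(h'')$. The result is a $w$-splitting $K'$ of $\Omega(h')$ whose weights involve only the steps after $t$. If step $t$ does not treat $w$, we are done.

Suppose that it does. Each $\omega\in\Omega(h')$ determines the box $B(\omega)$ of $V$ at step $t$, and this box contains the support of $\omega$. By \eqref{eq:local}, all members of $K'$ have the same box. This box equals $B$ with probability $\mu_{t-1}(B)$. Conditioning on that event turns $K'$ into a $w$-splitting $K_B$ of $\{\omega\in\Omega(h'):B(\omega)=B\}$, with the same weights. Now draw the splitting $K^*$ of the boxes from Lemma~\ref{lem:boxes}(ii), draw the $K_B$ independently, and put $K=\bigcup_{B\in K^*}K_B$. This is a $w$-splitting in which the weight of $\omega$ has been multiplied by $a_t(B(\omega))$. If this factor is less than $1$ and $\omega\in K$, then $|K^*|\ge2$, so $|K|>|K_{B(\omega)}|$. This completes the induction and proves (i).

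The same induction applies to the set of all complete histories. Together with $|K|\le H$ and \eqref{eq:moment}, it gives (ii).
\end{proof}

By part (ii), there are at most
$$M=Hk^3+1$$
phases. Since $M$ does not depend on $N$, announcing the boxes reveals very little. The next lemma makes this precise.

\begin{lem}\label{lem:info}
With probability $1-o(1)$, every step $t$ that ends a phase satisfies
$$\log\big(2^N\mu_t(V)\big)\le\sum_{s\le t}\log\frac1{a_s(V)}+2N^{19/20}.$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:boxes}(iv), the probability of an accident is $O(TN^{-2})=o(1)$.

Next we show that $V$ is almost always determined before the last round. Consider a round with steps $t_0+1,\dots,t_1$. Let $B_w$ be the box of $V$ at step $t_0+w$, and put $s=t_0+w-1$. We apply \eqref{eq:lr} twice: once given the history after step $s$, and once given $B_w$ and the history after step $t_1$. With probability $1-o(1)$, the inequalities
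$$\mu_s(V)\ge N^{-2}\mu_{t_0}(V),\qquad \frac{\mu_{t_1}(V)}{\mu_{t_1}(B_w)}\ge N^{-2}\,\frac{\mu_s(V)}{\mu_s(B_w)}$$
hold for all rounds and all $w$. Suppose that they hold and that $\mu_{t_1}$ is not a point mass. Every other element of its support crosses $V$ in some window $w$, and then lies in $B_w$ by \eqref{eq:local}. So some $B_w$ with more than one element has $\mu_{t_1}(B_w)\ge1/J$, whereas $\mu_s(B_w)\le2^{-\ell}$. It follows that
$$\mu_{t_1}(V)\ge\frac{2^\ell}{JN^4}\,\mu_{t_0}(V)\ge2^{2\ell/3}\mu_{t_0}(V).$$
Since $\mu_0(V)=2^{-N}$, this cannot happen in all of the at least $2N/\ell-1$ rounds before the last.

Call a history $h$ \emph{regular} if it ends a phase, contains no accident and, in case it is complete, already determines $V$ before the last round. If $h$ has $t$ steps, put $q(h)=\prod_{s\le t}p_s(Z_s)$. For $v$ in the support of $h$,
\begin{equation}\label{eq:joint}
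\Prob(V=v,\,h)=2^{-N}q(h)\prod_{s\le t}\frac1{a'_s(v)}.
\end{equation}
A regular history is determined by the sets $Z_s$, the end times of its phases and the box announcements. By Lemmas~\ref{lem:vc} and~\ref{lem:boxes}(i), each box announcement has at most $(6T2^{2\ell}+1)^2=2^{O(\ell)}$ possible values given the past. Number these values. Once the end times and these numbers are specified, each $p_s$ is determined by $Z_1,\dots,Z_{s-1}$, so the corresponding values $q(h)$ add up to at most $1$. As there are at most $M$ phases, the sum of $q(h)$ over all regular histories is at most $2^{O(\ell)}$.

Consequently, the probability of passing through a regular history with $\Prob(h)<2^{-N^{4/5}}q(h)$ is $o(1)$. For every other regular history, dividing \eqref{eq:joint} by $\Prob(h)$ gives
$$\log\big(2^N\mu_t(V)\big)\le\sum_{s\le t}\log\frac1{a'_s(V)}+N^{4/5}.$$
Finally, $\sum_{s\le T}|\log a_s(V)-\log a_s'(V)|$ has mean at most $TN^{-1/3}=O(N^{11/12})$ by Lemma~\ref{lem:boxes}(iii). It is therefore at most $N^{19/20}$ with probability $1-o(1)$.
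\end{proof}

\subsection{Branches}

We can now build the tree described in the introduction.

\begin{lem}\label{lem:tree}
Let $H\ge2$ and $0<\eps<1/10$. Let $k$ be sufficiently large in terms of $H$ and $\eps$, and let $N$ be sufficiently large in terms of $H$, $\eps$ and $k$. Put $\theta=k/N$. Suppose that $P$ is a sweep as above, and that $d:P\times P\to[0,\infty)$ is symmetric with $\sum_v2^{-d(u,v)}\le N^3$ for all $u$. Then there are a set $W$ of at most $(1+\eps)\theta J$ windows and a probability measure $\nu'$ on $P$ such that all pairs in $\supp\nu'$ cross in windows of $W$, and
$$\sum_{u,v}\nu'(u)\nu'(v)2^{-\theta d(u,v)}\le2^{-(1-5\eps)k}.$$
\end{lem}

\begin{proof}
Put each window into $W$ independently with probability $\theta$. Note that $k/H\le\theta J\le Hk$.

\emph{The children of a history.} Let $h$ be a history at the start of a phase. Let $\Omega$ be as in Lemma~\ref{lem:split}(i), with distribution $\pi$, and let $K_w$ be its $w$-splitting. For $w\in W$, call a value $K$ of $K_w$ \emph{clean} if $|K|\ge2$ and $A_{w'}(\omega)=1$ for all $\omega\in K$ and all $w'\in W\setminus\{w\}$.

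We define a random weighted subset $K(h)$ of $\Omega$. For $w\in W$, each clean value $K$ of $K_w$ is taken with probability $\Prob(K_w=K)$, and it carries the weights $A_w$. Each singleton $\{\omega\}$ is taken with probability
$$\pi(\omega)-\sum_{w\in W}\Prob(K_w\text{ is clean and contains }\omega)\,A_w(\omega),$$
and it carries weight $1$. At most one window contributes to this sum, so the expression is nonnegative. The probabilities add up to $1$. Drawing $K(h)$ and then a member according to the weights reproduces $\pi$.

Call this draw \emph{faithful} if the weight of the selected member $\omega$ equals $\prod_{w\in W}A_w(\omega)$. It can only fail to be faithful if $\omega$ is drawn as a singleton although $A_w(\omega)<1$ for some $w\in W$. Given $W$, this has probability at most
$$\sum_{w\in W}\Prob(|K_w|\ge2\text{ and }K_w\text{ is not clean}).$$
A value of $K_w$ has at most $H$ members, and each member has active steps in at most $D$ windows. Averaged over $W$, the bound is therefore at most
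\begin{equation}\label{eq:unclean}
\theta^2HD\sum_{w=1}^J\Prob(|K_w|\ge2)=\theta^2HD\sum_{w=1}^J\pi(\{\omega:A_w(\omega)<1\}).
\end{equation}

\emph{The tree.} The root is the empty history. The children of an incomplete history $h$ are the members of $K(h)$, where these sets are drawn independently given $W$. The leaves are complete histories, and each determines an element of $P$. The supports of two siblings cross in a window of $W$. So distinct leaves determine distinct elements, which cross in a window of $W$, and we identify leaves with these elements.

Let $\nu(h)$ be the product of the weights on the path from the root to $h$. Then $\nu$ is a probability measure on the leaves, and $\nu(h)$ is the measure of the branch rooted at $h$. Averaged over the tree, a leaf drawn according to $\nu$ is distributed as the history of the exploration, whatever $W$ is. In particular, it is independent of $W$. In the same way, a random leaf of the branch at $h$ has the conditional distribution $\mu_h$ of $V$ given $h$.

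\emph{Good leaves.} Let $v$ be a leaf, let $h_0,h_1,\dots,h_m=v$ be the path from the root to it, and put $I_b=\log(2^N\mu_{h_b}(v))$. Thus $m\le M$ and $I_b\le I_m=N$. Call $v$ \emph{good} if
\begin{equation}\label{eq:good}
\nu(h_{b-1})\le2^{4\eps k-\theta I_b}\quad(1\le b\le m)\qquad\text{and}\qquad\nu(v)\le2^{4\eps k-k}.
\end{equation}
We claim that a random leaf is good with probability at least $9/10$.

By \eqref{eq:unclean} and Lemma~\ref{lem:split}(ii), all draws along its path are faithful except with probability at most $\theta^2HD\cdot JH\le2H^4/k$. Let $e_{w,b}$ be the sum of $\log(1/a_t(V))$ over the steps of the first $b$ phases that treat $w$, and put $e_w=e_{w,m}$. Lemma~\ref{lem:split}(ii) gives $\E2^{e_w}\le H$, and hence $\E e_w^2\le2H$. Define
$$G_b=\sum_{w\in W}e_{w,b},\qquad \overline G_b=\theta\sum_{w=1}^Je_{w,b}.$$
Both sequences are nondecreasing. If all draws are faithful, then $\nu(h_b)=2^{-G_b}$.

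Given the complete history, $G_b$ has mean $\overline G_b$ and variance at most $\theta\sum_we_w^2$. The latter quantity has mean at most $2H^2k$. For each integer $j$ with $1\le j\le1/\eps$, apply Chebyshev's inequality at the first $b$ with $\overline G_b\ge j\eps k$, if there is one. Except with probability at most $2H^2/(\eps^3k)$, we have $G_b\ge\overline G_b-\eps k$ at all these indices. Then $G_b\ge\min\{\overline G_b,k\}-2\eps k$ for all $b$ by monotonicity. By Lemma~\ref{lem:info}, with probability $1-o(1)$ we also have $\theta I_b\le\overline G_b+\eps k$ for all $b$. Since $\theta I_b\le k$, we obtain
$$G_b\ge\theta I_b-3\eps k\qquad(1\le b\le m).$$
If all draws are faithful, then at most one window of $W$ contributes in each phase, so $G_b-G_{b-1}\le\max_{w\in W}e_w$. This maximum exceeds $\eps k$ with probability at most $\theta JH2^{-\eps k}\le H^2k2^{-\eps k}$. Outside all these exceptional events, \eqref{eq:good} holds. The claim follows for large $k$ and $N$.

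\emph{Bad pairs.} For distinct leaves $u$ and $v$, let $h$ be the first vertex on the path to $v$ that is not on the path to $u$. Call $(u,v)$ \emph{bad} if $2^{-d(u,v)}>2^{\sqrt N}\mu_h(v)$. Draw two leaves independently according to $\nu$, and condition on the two siblings at which their paths separate. The branches at these siblings are independent, so given $u$, the leaf $v$ has distribution $\mu_h$. Hence the pair is bad with probability at most
$$\max_u\sum_v2^{-\sqrt N}2^{-d(u,v)}\le2^{-\sqrt N}N^3=o(1).$$

\emph{Conclusion.} By the inequalities of Markov and Chebyshev, we can fix $W$ and the tree so that $|W|\le(1+\eps)\theta J$, the good leaves have measure at least $1/2$, and the bad pairs have measure at most $2^{-k}$ under $\nu\otimes\nu$.

Let $v$ be good. The leaves $u$ whose last common ancestor with $v$ is $h_{b-1}$ have total measure at most $2^{4\eps k-\theta I_b}$. If $(u,v)$ is not bad, then
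$$2^{-\theta d(u,v)}\le2^{\theta\sqrt N+\theta I_b-k}\le2\cdot2^{\theta I_b-k}.$$
Summing over $b$ and adding the diagonal and the bad pairs, we get
$$\sum_{v\text{ good}}\sum_u\nu(u)\nu(v)2^{-\theta d(u,v)}\le(2M+2)\,2^{4\eps k-k}.$$
Let $\nu'$ be $\nu$ conditioned on the good leaves. This increases the bound by a factor of at most $4$, and $4(2M+2)\le2^{\eps k}$ for large $k$.
\end{proof}

\section{The main result}\label{sec:main}

We first prove convergence for the product of the numbers of cups and caps, and then transfer it to convex subsets.

\begin{lem}\label{lem:limit}
The limit $c=\lim_{n\to\infty}\log g(n)/(\log n)^2$ exists.
\end{lem}

\begin{proof}
The lower limit is finite. Let $\gamma$ be greater than it, and let $0<\eps<1/10$. Take $R$ and $H$ from Lemma~\ref{lem:windows}, and increase $H$ so that $H\ge 2\max\{\gamma/R,R/\gamma\}$. Let $k$ be any sufficiently large integer.

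There are arbitrarily large point sets $P$ with $|P|=2^N$ and $\log(U(P)C(P))\le\gamma N^2$. For such a set, Lemma~\ref{lem:windows} gives a subset $P'$ with $2^{N'}$ points, where $(1-3\eps)N\le N'\le N$. If $N$ is large enough, Lemma~\ref{lem:tree} applies to $P'$ and the gaps of $P$, with $\theta=k/N'$. It yields $W$ and $\nu'$.

All edges of $\supp\nu'$ lie in windows of $W$. So the weights $\theta d$ add up to at most $X=\theta\sum_{w\in W}X_w$ along its cups, and to at most $Y=\theta\sum_{w\in W}Y_w$ along its caps. Here
$$X+Y\le(1+\eps)\theta^2J(R+2\eps)N\le\frac{(1+\eps)(1+3\eps)}{(1-3\eps)^2}\,\gamma k^2.$$
Lemma~\ref{lem:energy} now shows that $\log g(n)\le X+Y+2k$ whenever $n\le2^{(1-5\eps)k-4}$. This holds for every large $k$, so
$$\limsup_{n\to\infty}\frac{\log g(n)}{(\log n)^2}\le\frac{(1+\eps)(1+3\eps)}{(1-3\eps)^2(1-5\eps)^2}\,\gamma.$$
It remains to let $\eps$ tend to $0$ and $\gamma$ to the lower limit.
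\end{proof}

The next proof is a counting version of Suk's argument \cite{suk}, and its first step is the positive fraction theorem in the form of P\'or and Valtr \cite{pv}. We include the details.

\begin{lem}\label{lem:transfer}
We have $\liminf_{n\to\infty}\log f(n)/(\log n)^2\ge c$.
\end{lem}

\begin{proof}
Fix $0<\eps<1$ and a positive integer $j$, and let $m$ be a large constant depending on them. Let $P$ have $n=2^N$ points and $F(P)=f(n)$, where $n$ is large. By \eqref{eq:fg}, $F(P)\le2^{\gamma N^2}$ with $\gamma=c+1$.

By \eqref{eq:es} and averaging, $P$ or its mirror image has at least $\delta n^{2m-1}$ cups with $2m-1$ points, where $\delta=\delta(m)>0$. Assume that $P$ does. Some cup $z_1<\dots<z_m$ forms the odd positions of at least $\delta n^{m-1}$ of them. For $2\le i\le m-2$, let $\Delta_i$ be the triangle below the edge $z_iz_{i+1}$ and above the lines $z_{i-1}z_i$ and $z_{i+1}z_{i+2}$. The point between $z_i$ and $z_{i+1}$ in any of these cups lies in $\Delta_i$, so $\Delta_i$ contains at least $\delta n$ points of $P$ in its interior.

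Order these points by letting $p$ precede $q$ if $q$ lies inside the triangle $pz_{i-1}z_{i+2}$. Two points are comparable exactly if their line meets the segment $z_{i-1}z_{i+2}$. By Dilworth's theorem, there is a set $Q_i$ in $\Delta_i$ that is either a chain with at least $n^{1-\eps}$ points or an antichain with at least $n^{2\eps/3}$ points.

\emph{Antichains.} Suppose that $Q_i$ is an antichain. Put $s=\lceil3(\gamma+1)N/\eps\rceil$ and $r=\lceil\beta N\rceil$, where $\beta=\beta(\eps,\gamma)>0$ is so small that $\binom{r+s}{r}\le n^{\eps/3}$. A random subset of $Q_i$ of size $\binom{r+s}r$ contains a cup with $r$ points or a cap with $s$ points. Therefore
$$1\le U(Q_i)\,n^{-\eps r/3}+C(Q_i)\,n^{-\eps s/3}.$$
The second term is at most $1/2$, since $C(Q_i)\le F(P)$. Hence $U(Q_i)\ge2^{\eps\beta N^2/4}$.

Every line through two points of $Q_i$ passes below $z_{i-1}$ and $z_{i+2}$. So every cup of $Q_i$ remains a cup when these two points are added. Its first slope then exceeds $\slp(z_{i-1}z_i)$, and its last slope is less than $\slp(z_{i+1}z_{i+2})$. It follows that cups chosen from antichains $Q_i$ with indices congruent modulo $3$ have a union that is again a cup. As $F(P)\le2^{\gamma N^2}$, at most $12\gamma/(\eps\beta)$ of the sets $Q_i$ are antichains. This bound does not depend on $m$. So for large $m$ there are $j$ consecutive indices for which $Q_i$ is a chain.

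\emph{Chains.} For a chain $Q_i$, rotate the plane so that $z_{i+2}$ is vertically above $z_{i-1}$. The points of $Q_i$ then have distinct abscissae, and each line through two of them passes between $z_{i-1}$ and $z_{i+2}$. Let $U_i$ and $C_i$ count the cups and caps of $Q_i$ in this position, so that $U_iC_i\ge g(\lceil n^{1-\eps}\rceil)$.

Let $S$ be one of the $U_i$ cups, and let $S'$ be one of the $C_{i+1}$ caps of a chain $Q_{i+1}$. We claim that $S\cup S'$ is convex. Each $p\in S$ lies on a line that passes between $z_{i-1}$ and $z_{i+2}$ and has $S$ in the closed half-plane containing $z_{i+2}$. For every $q\in S'$, the points $z_{i-1},z_i,p,q,z_{i+2},z_{i+3}$ form a cup in the original position. So $q$ lies in the same half-plane, and $p$ is a vertex of the hull of $S\cup S'$. The points of $S'$ are handled symmetrically.

Thus $F(P)\ge U_iC_{i+1}$. Also $F(P)\ge C_i$ for the first of our $j$ indices, and $F(P)\ge U_i$ for the last. Multiplying these inequalities gives $F(P)^{j+1}\ge g(\lceil n^{1-\eps}\rceil)^j$. The lower limit is therefore at least $\frac j{j+1}(1-\eps)^2c$, and the lemma follows.
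\end{proof}

Combining \eqref{eq:fg} with Lemmas~\ref{lem:limit} and~\ref{lem:transfer} answers the question of Erd\H{o}s.

\begin{thm}\label{thm:main}
There is a constant $c$ such that the minimum number $f(n)$ of convex subsets of $n$ points in the plane, no three on a line, satisfies
$$\lim_{n\to\infty}\frac{\log f(n)}{(\log n)^2}=c.$$
The same constant is the limit of $\log g(n)/(\log n)^2$.
\end{thm}

\section{Bounds on the constant}

By Theorem~\ref{thm:main}, it suffices to estimate $g(n)$. For the upper bound, we prescribe the functions $x_v$ and $y_v$ and then construct a point set to match them. Its points are again the leaves of a rooted tree.

\begin{thm}\label{thm:bounds}
Let $\rho=\frac12\log6$. The constant of Theorem~\ref{thm:main} satisfies
$$\frac14\le c\le\frac{9\rho+\rho^2/2}{(2\rho+5/2)^2}=0.4821\ldots.$$
\end{thm}

\begin{proof}
For the lower bound, let $|P|=2^N$ and $L=\log(U(P)C(P))=O(N^2)$. Lemma~\ref{lem:gaps}(ii) gives $2^{N/2-O(\log N)}$ points with all gaps greater than $N/2$. By Lemma~\ref{lem:gaps}(i) and \eqref{eq:es}, there are at most $2^{2L/N}$ such points. Hence $L\ge N^2/4-O(N\log N)$.

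For the upper bound, let $m$ be large, and put $s_i=\rho(m+i)$ and $r=\lfloor\rho m\rfloor$. We consider binary words in which each position has a \emph{length}. For $i=m,m-1,\dots,1$ in turn, the word has one \emph{single} letter of length $2s_i$, followed by a \emph{quadruple} of four letters of length $s_i$ each. It ends with $r$ \emph{final} letters of lengths $r,r-1,\dots,1$. The total length is
$$L=6\sum_{i=1}^ms_i+\frac{r(r+1)}2=\Big(9\rho+\frac{\rho^2}2\Big)m^2+O(m).$$
Every quadruple is required to have an even sum. For a word $v$ and a position $t$, let $x_v(t)$ and $y_v(t)$ be the total lengths of the ones and of the zeros among the first $t$ letters.

We compare words lexicographically by the following list of \emph{keys} $\kappa_1,\kappa_2,\dots$:
\begin{itemize}
\item[(a)] for $i=m,\dots,1$, the single letter and then the sum of the quadruple, both with \emph{value} $2s_i$;
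\item[(b)] for $i=m,\dots,1$, the four letters of the quadruple, each with value $s_i$;
\item[(c)] the final letters in order, each with its length as value.
\end{itemize}
Let $t_j$ be the last position involved in $\kappa_j$. Suppose that $u$ precedes $v$ and that $\kappa_j$ is the first key on which they differ. Let $e(u,v)=e(v,u)$ be the value of this key, and put $e(v,v)=0$. The earlier keys determine $x_v$ just before the letters involved in $\kappa_j$, and distinct sums of quadruples differ by at least $2$. Therefore
\begin{equation}\label{eq:keys}
x_v(t_j)-x_u(t_j)=y_u(t_j)-y_v(t_j)\ge e(u,v).
\end{equation}

Represent $v$ by the point $\sum_j\eta^j\kappa_j(v)\,(1,t_j)$, where $\eta>0$ is small, and perturb slightly into general position. The left-to-right order is then the lexicographic order, and the edge $uv$ has slope within $1/4$ of $t_j$. So the integers $t_j$ are nondecreasing along a cup and nonincreasing along a cap. By \eqref{eq:keys}, the sum of $e$ along a cup is at most the total length of the ones in its last word. Along a cap it is at most the total length of the zeros in its first word.

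Now choose a random word with independent parts. Single and final letters are uniform. A quadruple equals $0000$ or $1111$ with probability $1/4$ each, and each of the six other possibilities with probability $1/12$. The sum of a quadruple has entropy $3/2$, and the quadruple has conditional entropy $\rho$ given its sum.

Call a word \emph{typical} if its ones have total length within $m^{5/3}$ of $L/2$ and, for every $j\le m$, the number of quadruples with sum $2$ among the first $j$ is within $m^{2/3}$ of $j/2$. By Hoeffding's inequality, a random word is typical with probability $1-o(1)$. Let $P$ be the set of typical words, and let $\nu$ be the conditional distribution on $P$. The weights of cups and caps in $P$ are at most $L/2+m^{5/3}$.

Put $k=(2\rho+5/2)m$, and fix a typical word $v$ and a key. The probability that a random word agrees with $v$ on all earlier keys is at most $2^{-E+O(m^{2/3})}$, where $E$ is given in the following table.
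\begin{center}
\begin{tabular}{|l|l|l|}
\hline
key & $E$ & value of the key\\
\hline
type (a), index $i$ & $\frac52(m-i)$ & $2\rho(m+i)$\\
type (b), index $i$ & $\frac52m+\rho(m-i)$ & $\rho(m+i)$\\
type (c), length $j$ & $\frac52m+\rho m+r-j$ & $j$\\
\hline
\end{tabular}
\end{center}
Since $2\rho>5/2$, the two entries in each row add up to at least $k-1$. The word $v$ itself has probability $2^{-k+O(m^{2/3})}$. There are $O(m)$ keys, so
$$\sum_{u,v}\nu(u)\nu(v)2^{-e(u,v)}\le2^{-k+O(m^{2/3})}.$$
Lemma~\ref{lem:energy} yields a set $S$ of at least $2^{k-o(m)}$ points with $\log(U(S)C(S))\le L+o(m^2)$. Hence $c\le\lim_{m\to\infty} L/k^2$, which is the stated bound.
\end{proof}

\begin{rem}
Using only final letters, of lengths $k,k-1,\dots,1$, gives $L\sim k^2/2$ and recovers the constant $1/2$. The improvement comes from using each quadruple at two different levels of the tree: its sum separates large branches, and its individual letters separate small ones.
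\end{rem}

\begin{rem}
We have not optimised the construction, and we do not expect the upper bound in Theorem~\ref{thm:bounds} to be sharp. Determining the value of $c$ remains open.
\end{rem}

\end{document}
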